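\documentclass[10pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{assumption*}{Assumption}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\twp}{\hat{u}}
\newcommand{\Var}{\operatorname{Var}}

\title{$L^2(\rho)$-stability of Nonlocal Traveling Waves\\ via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A short proof is given of the weighted spectral gap inequality of Lang and Stannat for traveling waves of nonlocal evolution equations. We obtain the same explicit constant and omit two of the hypotheses. The proof fits an infinitesimal shift of the wave to the perturbation by least squares at each point. The maximum principle bounds the error of this fit by the energy, so that no energy identity has to be derived.
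\end{abstract}

\section{Introduction}
This note concerns traveling fronts of
\begin{equation}
\label{eq:evol}
\partial_t u = d\,\partial_{xx}u + S(u, w\ast g(u)), \qquad x\in\R,\ t\geq 0,
\end{equation}
where $d\geq 0$, $w$ is a probability density, $g$ and $S(u,\cdot)$ are increasing, and $u\mapsto S(u,g(u))$ is bistable. A front is a solution $\twp(x-ct)$ that joins the two stable states and has slope $\varphi:=\twp'>0$. A standard instance of \eqref{eq:evol} is the
\begin{itemize}
\item \emph{Neural Field Equation.}
\[\partial_t u = -u + w\ast F(u),\]
with a sigmoid $F$. Its fronts were constructed by Ermentrout and McLeod in \cite{EM}.
\end{itemize}

\smallskip
\noindent
In \cite{Chen}, Chen showed for a wide class of such equations that the front attracts nearby solutions exponentially fast in the sup-norm. The spectrum of the frozen wave operator $L^{\#}$, the linearization at $\twp$ in the moving frame, was analyzed in \cite{BC, ZR}. For equations with noise it is useful to control the quadratic form of $L^{\#}$ as well, see \cite{KS, Lang}. The main theorem of Lang and Stannat \cite[Thm.~4]{LS} does this without restriction on the wave speed. If $\psi>0$ is the null function of the adjoint operator, $\int\varphi\psi\,dx=1$ and $\rho=\psi/\varphi$, then under the hypotheses recalled below
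\begin{equation}
\label{eq:gap}
\langle L^{\#}v,v\rangle_\rho \leq -\kappa\big(\|v\|_\rho^2-\langle v,\varphi\rangle_\rho^2\big)
\end{equation}
with an explicit $\kappa>0$. The consequence of \eqref{eq:gap} for standing waves has recently been applied to Hawkes processes in \cite{LP}.

\smallskip
\noindent
The proof in \cite{LS}, the only one we know of, has three stages. First, the local part of the energy is computed by a ground state substitution, two integrations by parts and a Wronskian identity for $\varphi$ and $\psi$. Second, the nonlocal part is normalized to a Markov kernel, and the sum of both parts is rearranged into variances and a covariance, which is then estimated. Third, a variance contraction lemma for Markov kernels is proved and applied.

\smallskip
\noindent
We work instead with the single family of functions
\[e_s=\frac{(v-s\varphi)^2}{\varphi},\qquad s\in\R,\]
which compare $v$ with the infinitesimal shifts $s\varphi$ of the wave. With $P$ denoting the nonlocal part of $L^{\#}$, the proof is the chain
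\begin{equation}
\label{eq:chain}
\delta_1^*\min_s\|v-s\varphi\|_\rho^2
\;\leq\;\min_s\,\langle Pe_s,\psi\rangle
\;\leq\; C\,\big\langle \min_s Pe_s,\psi\big\rangle
\;\leq\; -2C\,\langle L^{\#}v,v\rangle_\rho ,
\end{equation}
where $\delta_1^*$ and $C=1+\kappa_0M$ come from the hypotheses. The last inequality holds because at every point one of the nonnegative functions $e_s$ vanishes, and the maximum principle applies to it there. This observation replaces the first two stages of \cite{LS}. The third is reduced to completing a square in $s$ and differentiating the minimizer, a quotient of two convolutions.

\smallskip
\noindent
The individual tools are known. For the middle inequality in \eqref{eq:chain} we keep the idea of \cite[Lemma~2]{LS}: the derivative of a local average is bounded by a Cram\'er--Rao type estimate and inserted into a Poincar\'e inequality. Andrieu and Power use the same combination, together with the decomposition of a mean square around the mean, to pass from diffusions to Markov chains \cite[Thm.~2 and Rem.~6]{AP}. Applying an operator to a square that vanishes at a given point is the classical way to see that a carr\'e du champ is nonnegative; see \cite{Roth, BGL} for background. Integrating $v^2/\varphi$ against the adjoint null function is the quadratic case of the general relative entropy method of Michel, Mischler and Perthame \cite{MMP}. Our contribution is the direct derivation \eqref{eq:chain}, in which the energy is never computed.

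\smallskip
\noindent
Section \ref{subsection:setting} fixes the notation and sets up the least squares problem. The theorem and its proof follow in section \ref{subsection:gap}. No result from the literature above is used.

\section{$L^2(\rho)$-Stability}

\subsection{The Setting}
\label{subsection:setting}
We adopt the framework of \cite{LS}. Functions are real-valued, $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\R)$, and the data are as follows.
\begin{itemize}
\item $c\in\R$ and $d\geq 0$ are constants.
\item $f,r,q$ are bounded and continuous, with $\inf r>0$ and $\inf q>0$.
\item $w$ is a probability density whose derivative $w'$ exists almost everywhere and is integrable.
\end{itemize}
On $H^2$ (on $H^1$ if $d=0$) let $L^{\#}=A+P$, where
\[
Av=dv''+cv'-fv,\qquad Pv(x)=\int p(x,y)v(y)\,dy,\qquad p(x,y)=r(x)w(x-y)q(y).
\]
The linearization of \eqref{eq:evol} has this form, with $f=-\partial_1S$, $r=\partial_2S$ and $q=g'$ evaluated along the front. We write $L^{\#,*}$ and $P^*$ for the $L^2$-adjoints.

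\begin{assumption*}
There are strictly positive $\varphi,\psi\in H^2$ with $L^{\#}\varphi=0$ and $L^{\#,*}\psi=0$, normalized by $\langle\varphi,\psi\rangle=1$.
\end{assumption*}

\noindent
In particular $\varphi$ is bounded and $C^1$, and $P\varphi$ is continuous and strictly positive. If $d>0$, the equation $d\varphi''=f\varphi-c\varphi'-P\varphi$ shows that $\varphi\in C^2$. Put
\[
\rho=\frac{\psi}{\varphi},\qquad \mu=\frac{\psi\,P\varphi}{\langle P\varphi,\psi\rangle}.
\]
The inner product and norm of $L^2(\rho\,dx)$ carry the index $\rho$, so that $\|\varphi\|_\rho=1$. The spaces $H^k(\rho)$ and $H^k(\mu)$ consist of the functions whose weak derivatives of order $0,\dots,k$ are square integrable for the respective weight.

\subsubsection{Reformulation by Least Squares}
For $v\in C_c^\infty(\R)$ and $s\in\R$ let
\begin{equation}
\label{eq:es}
e_s=\frac{(v-s\varphi)^2}{\varphi}=e_0-2sv+s^2\varphi .
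\end{equation}
Since $\|\varphi\|_\rho=1$, we have for every $s$
\begin{equation}
\label{eq:dist}
\|v\|_\rho^2-\langle v,\varphi\rangle_\rho^2\leq\|v-s\varphi\|_\rho^2=\langle e_s,\psi\rangle .
\end{equation}
Applying $P$ to \eqref{eq:es} and completing the square in $s$ gives
\begin{equation}
\label{eq:square}
Pe_s=D+(\theta-s)^2P\varphi,\qquad\text{where}\quad
\theta=\frac{Pv}{P\varphi},\quad D(x)=\min_{s\in\R}Pe_s(x)\geq 0 .
\end{equation}
Thus $\theta(x)$ is the shift that fits $v$ best as seen from $x$, and $D(x)$ is the error of this fit.

\subsection{The Spectral Gap Inequality}
\label{subsection:gap}
Let $\mathcal S=\{w>0\}$. The conditions on the kernel are those of \cite[Assumption~3]{LS}.

\begin{assumption}
\label{ass:w}
\leavevmode
\begin{enumerate}[(i)]
\item $(w\ast v)'=w'\ast v$ for $v\in L^2(\rho)$.
\item $\displaystyle M:=\sup_{x\in\R}\frac{1}{P\varphi(x)}\int_{x-\mathcal S}\Big(\frac{w'(x-y)}{w(x-y)}\Big)^2\varphi(y)\,p(x,y)\,dy<\infty$.
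\end{enumerate}
\end{assumption}

\noindent
For test functions $v$, condition (i) says that $w'$ is the weak derivative of $w$. Hence for every bounded measurable $z$ the function $w\ast z$ is $C^1$ with derivative $w'\ast z$. Also, $w'=0$ almost everywhere outside $\mathcal S$, because $w$ attains its minimum there.

\begin{theorem}[{cf.\ \cite[Thm.~4]{LS}}]
\label{thm:gap}
Let Assumption \ref{ass:w} hold, and let $\delta_2,\delta_1^*,\delta_2^*,\kappa_0$ be positive constants with
\begin{enumerate}[(i)]
\item $P\varphi\leq\delta_2\varphi$ and $\delta_1^*\psi\leq P^*\psi\leq\delta_2^*\psi$,
\item $\Var_\mu(h)\leq\kappa_0\int (h')^2\mu\,dx$ for every $h\in H^1(\mu)$.
\end{enumerate}
Then every $v\in H^2(\rho)$ satisfies
\[
\langle L^{\#}v,v\rangle_\rho\leq-\kappa\big(\|v\|_\rho^2-\langle v,\varphi\rangle_\rho^2\big),
\qquad
\kappa=\frac{\delta_1^*}{2(1+\kappa_0M)}=\frac{\delta_1^*}{2}\Big(1-\frac{\kappa_0M}{1+\kappa_0M}\Big).
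\]
\end{theorem}

\begin{proof}
Let first $v\in C_c^\infty(\R)$. We use $e_s$ for three values of $s$.

\smallskip
\noindent
(I) Fix $x$ and take $s=v(x)/\varphi(x)$. The nonnegative function $e_s$ vanishes at $x$, so $e_s'(x)=0$ and, if $d>0$, $e_s''(x)\geq0$. Thus $Ae_s(x)\geq 0$. By \eqref{eq:es} and $L^{\#}\varphi=0$,
\[
D(x)\leq Pe_s(x)\leq L^{\#}e_s(x)=L^{\#}e_0(x)-2\,\frac{v(x)}{\varphi(x)}\,L^{\#}v(x).
\]
The compactly supported function $e_0=v^2/\varphi$ lies in the domain of $L^{\#}$, so $\langle L^{\#}e_0,\psi\rangle=0$. Integrating the outer terms against $\psi$, we get
\begin{equation}
\label{eq:energy}
\langle D,\psi\rangle\leq-2\langle L^{\#}v,v\rangle_\rho .
\end{equation}

\smallskip
\noindent
(II) Fix $x$ and take $s=\theta(x)$. The function $\theta=\frac{w\ast(qv)}{w\ast(q\varphi)}$ is $C^1$, and the quotient rule gives
\[
\theta'(x)\,P\varphi(x)=r(x)\,\big(w'\ast(qv-sq\varphi)\big)(x)
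=\int_{x-\mathcal S}\frac{w'(x-y)}{w(x-y)}\,(v-s\varphi)(y)\,p(x,y)\,dy .
\]
Since $|v-s\varphi|=\sqrt{\varphi}\sqrt{e_s}$, the Cauchy--Schwarz inequality bounds the square of the integral by $M\,P\varphi(x)\,Pe_s(x)$. Here $Pe_s(x)=D(x)$, so
\begin{equation}
\label{eq:slope}
(\theta')^2P\varphi\leq MD .
\end{equation}
As $|\theta|\leq\|v/\varphi\|_\infty$ and $\langle D,\psi\rangle<\infty$, this also shows that $\theta\in H^1(\mu)$.

\smallskip
\noindent
(III) Take $s=\int\theta\mu\,dx$. Using in turn (i), \eqref{eq:square}, (ii) and \eqref{eq:slope},
\begin{align*}
\delta_1^*\langle e_s,\psi\rangle\leq\langle Pe_s,\psi\rangle
&=\langle D,\psi\rangle+\int(\theta-s)^2\,\psi P\varphi\,dx\\
&\leq\langle D,\psi\rangle+\kappa_0\int(\theta')^2\,\psi P\varphi\,dx
\leq(1+\kappa_0M)\langle D,\psi\rangle .
\end{align*}
Together with \eqref{eq:dist} and \eqref{eq:energy}, this is the assertion for $v\in C_c^\infty(\R)$.

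\smallskip
\noindent
Such functions are dense in $H^2(\rho)$: multiply by cutoffs $\chi(\cdot/n)$ and mollify, which is possible because $\rho$ is continuous and positive. For $v\in L^2(\rho)$, Cauchy--Schwarz gives $(Pv)^2\leq P\varphi\cdot P(v^2/\varphi)$, so by (i)
\[
\|Pv\|_\rho^2\leq\delta_2\int\psi\,P(v^2/\varphi)\,dx\leq\delta_2\delta_2^*\|v\|_\rho^2 .
\]
Hence $L^{\#}:H^2(\rho)\to L^2(\rho)$ is bounded, and the inequality passes to the limit.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item The statement in \cite{LS} has the same conclusion and the same $\kappa$. It assumes in addition that $P\varphi\geq\delta_1\varphi$ and $w\ast\rho\leq K_\rho\rho$ for some positive constants $\delta_1,K_\rho$. We used neither of these, nor the uniqueness of $\varphi$ and $\psi$ required in the setting of \cite{LS}. The constants $\delta_2,\delta_2^*$ enter only in the final approximation.
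\item Step (I) needs two properties of $A$: it is linear, and $Ae(x)\geq0$ whenever $e\geq0$ vanishes at $x$. No derivative of $\psi$ appears. For $v\in C_c^\infty(\R)$ the proof therefore applies unchanged to continuous variable coefficients $c(x)$ and $d(x)\geq0$, provided that $\varphi\in C^2$ and that the adjoint equation is read as $\langle L^{\#}e,\psi\rangle=0$ for all $e\in C_c^2(\R)$.
\end{enumerate}
\end{remark}

\end{document}
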